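\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\aobl}{\alpha_{\mathrm{obl}}}
\newcommand{\ahub}{\alpha_{\mathrm{Hub}}}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}{Algorithm}

\title{Sharp Rates for Robust Mean Testing:\\ Separating Huber from Oblivious Contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

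\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing $\cN(0,I)$ against $\cN(\mu,I)$, $\|\mu\|\ge\alpha$, in $\R^d$ when an $\e$-fraction of the samples is corrupted. Canonne, Hopkins, Li, Liu and Narayanan found the sample complexity against an oblivious adversary, up to polylogarithmic factors and in a restricted range of $\alpha$, and left Huber's model open.

For oblivious contamination we determine the smallest testable $\alpha$ up to absolute constants, with no restriction on its range. For Huber contamination we show that the sample complexity, when $C\e\sqrt{\log(1/\e)}\le\alpha\le 1$, is
\[
\tilde\Theta\left(\frac{\sqrt d}{\alpha^2}+\frac{d\e^3}{\alpha^4}+\min\left(\frac{d^{2/3}\e^{2/3}}{\alpha^{8/3}},\ \frac{d\e^2}{\alpha^3}+\frac{d^{4/5}\e}{\alpha^{12/5}}\right)\right),
\]
where $\tilde\Theta$ hides only powers of $\log(1/\e)$. This proves the conjectured separation between the two models. It also shows that the upper bound $\tilde O(\sqrt d/\alpha^2+d\e^3/\alpha^4)$, which had been proposed as the route to that separation, is false.
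\end{abstract}

\section{Introduction}

In \emph{Gaussian mean testing} we receive $n$ samples in $\R^d$ and must choose between two hypotheses:
\begin{quote}
$\mathbf H_0$: the samples come from $\cN(0,I)$.\\
$\mathbf H_1$: the samples come from $\cN(\mu,I)$, for an unknown $\mu$ with $\|\mu\|\ge\alpha$.
\end{quote}
On clean data, $\Theta(\sqrt d/\alpha^2)$ samples are necessary and sufficient \cite{IS03}. If an $\e$-fraction of the samples is corrupted, the answer depends on the adversary. An adaptive adversary, who sees the clean samples, raises it to $\tilde\Theta(\sqrt d/\alpha^2+d\e^2/\alpha^4)$ \cite{Nar22,CHLLN}. Canonne, Hopkins, Li, Liu and Narayanan \cite{CHLLN} discovered that an oblivious adversary is strictly weaker. For $\e(\log n)^{O(1)}\le\alpha\le O(1)$, their main theorem gives the sample complexity
\begin{equation}\label{eq:old}
\tilde\Theta\left(\frac{\sqrt d}{\alpha^2}+\frac{d\e^3}{\alpha^4}+\min\left(\frac{d^{2/3}\e^{2/3}}{\alpha^{8/3}},\frac{d\e}{\alpha^2}\right)\right).
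\end{equation}
In Huber's model, where the corruptions are i.i.d., the same theorem gives the lower bound
\begin{equation}\label{eq:oldhuber}
\tilde\Omega\left(\frac{\sqrt d}{\alpha^2}+\frac{d\e^3}{\alpha^4}\right).
\end{equation}
They conjectured that the Huber and oblivious models are separated. They noted that this would follow from an upper bound matching \eqref{eq:oldhuber}, and left the problem open.

\begin{center}
\textbf{Main Question:} \emph{How many samples does mean testing need under Huber contamination? Is this fewer than under oblivious contamination?}
\end{center}

We answer the first question up to powers of $\log(1/\e)$, and the second affirmatively. The answer is neither \eqref{eq:old} nor \eqref{eq:oldhuber}: it can be polynomially far from both at once. We also sharpen \eqref{eq:old} to absolute constants and remove its restrictions on $\alpha$.

\subsection{Types of Adversaries}

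In both models the adversary knows $\mu$ and the tester, and the tester knows $\e$.

\begin{definition}[Oblivious contamination]
The adversary fixes a set $B\subset[n]$ with $|B|\le\e n$ and points $(X_i)_{i\in B}$. The other $X_i$ are then drawn independently from $\cN(\mu,I)$.
\end{definition}

\begin{definition}[Huber contamination]
The adversary fixes a distribution $Q$. The $X_i$ are drawn independently from $(1-\e)\cN(\mu,I)+\e Q$.
\end{definition}

The \emph{critical radii} $\aobl(n,d,\e)$ and $\ahub(n,d,\e)$ are the infima of those $\alpha$ for which some randomized tester errs with probability at most $1/3$, under both hypotheses and against every adversary of the given type.

\subsection{Our Results}

Throughout, $d\ge1$, $n\ge n_0$ and $0<\e\le\e_0$, where $n_0,\e_0$ are absolute constants. Put $L=\log(1/\e)$ and
\[
\rho_0=\frac{\sqrt d}{n}+\sqrt{\frac{d\e^3L}{n}}+\e^2\log\Big(2+\frac{d}{n\e^2}\Big),
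\qquad
\rho_1=\Big(\frac{d\e^2}{n}\Big)^{2/3}+d^{2/3}\Big(\frac{\e}{n}\Big)^{5/6}.
\]
The symbols $\lesssim$ and $\asymp$ hide absolute constants only.

\begin{theorem}[Oblivious contamination]\label{thm:obl}
\[
\aobl^2\asymp\rho_0+\min\Big(\frac{\sqrt{d\e}}{n^{3/4}},\ \frac{d\e}{n}\Big).
\]
\end{theorem}

In particular, for all $\alpha\ge C\e\sqrt L$ the sample complexity is, up to constants,
\[
1+\frac{\sqrt d}{\alpha^2}+\frac{d\e^3\log(1/\e)}{\alpha^4}+\min\Big(\frac{d^{2/3}\e^{2/3}}{\alpha^{8/3}},\frac{d\e}{\alpha^2}\Big).
\]
So exactly one logarithm in \eqref{eq:old} is real. For $C\e\le\alpha\le c\e\sqrt L$ there is a further phase, with sample complexity of order $\sqrt d/\alpha^2+d\e^{-2}\exp(-\Theta(\alpha^2/\e^2))$. This can exceed the expression in \eqref{eq:old} by a factor of order $1/\e$.

\begin{theorem}[Huber contamination]\label{thm:hub}
\[
\rho_0+\min\Big(\frac{\sqrt{d\e}}{n^{3/4}},\ L^{-4}\rho_1\Big)\ \lesssim\ \ahub^2\ \lesssim\ \rho_0+\min\Big(\frac{\sqrt{d\e}}{n^{3/4}},\ L^{1/3}\rho_1\Big).
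\]
\end{theorem}

Solving for $n$ gives the formula in the abstract. The table lists three examples, up to logarithmic factors. In every row \eqref{eq:oldhuber} fails to be tight, and the last two rows separate all three models.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cc|cccc}
$\alpha$&$\e$&bound \eqref{eq:oldhuber}&Huber&oblivious&adaptive\\\hline
$1$&$d^{-1/6}$&$d^{1/2}$&$d^{5/9}$&$d^{5/9}$&$d^{2/3}$\\
$d^{-1/6}$&$d^{-1/3}$&$d^{5/6}$&$d^{13/15}$&$d^{8/9}$&$d$\\
$d^{-1/4}$&$d^{-1/3}$&$d$&$d^{13/12}$&$d^{10/9}$&$d^{4/3}$
\end{tabular}
\end{center}

We do not determine the correct logarithmic factor in front of $\rho_1$. Every other term in the two theorems is tight up to constants. Our testers use exhaustive search. There is evidence that efficient testers cannot improve on the adaptive sample complexity by a polynomial factor, even in Huber's model \cite{BB20,CHLLN}.

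\subsection{Related Work}

\noindent\textbf{Robust Mean Testing.}
Diakonikolas, Kane and Stewart \cite{DKS17} introduced the problem and the two-component instance used in Section~\ref{sec:baselb}. That instance was analyzed in \cite{CHLLN} by a conditional second moment. The factor $L$ that we gain has the same origin as the logarithm in sparse spike detection \cite{CMW15}. The calculation behind the last term of $\rho_0$ is close to a lemma of Diakonikolas, Gao, Kane and Luo \cite{DGKL26}, proved in their study of confidence sets. From \cite{CHLLN} we also take the idea of combining a sum test with a variance test, and the instance of Section~\ref{sec:hide} in the case $\nu=0$. Li and Neykov \cite{LN23,LN26} treat constrained means under adaptive contamination.

\medskip\noindent\textbf{Comparing Adversaries.}
Blanc and Valiant \cite{BV24}, following \cite{BLMT22}, show that adaptive and i.i.d.\ adversaries are equivalent up to polynomial changes in sample size. The separations here concern those polynomial factors.

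\medskip\noindent\textbf{Borrowed Tools.}
Splitting one Gaussian observation into two by adding and subtracting noise is a known device, called data fission in post-selection inference \cite{RY23,LDWR}. Matching the moments of Poisson rates is the standard route to lower bounds for support size and related quantities \cite{RRSS09,VV11,WY19}.

\subsection{Overview of Techniques}

\noindent\textbf{Filtering Without Losing Obliviousness.}
Removing suspicious samples makes the surviving good samples depend on the bad ones. In \cite{CHLLN} this is overcome by many rounds of sample splitting, at the price of a large power of $\log(nd)$. We instead split \emph{each sample} into $X_i+Z_i$ and $X_i-Z_i$, filter on the first copy, and test on the second. The two copies of a good sample are independent. The two copies of the surviving bad samples have nearly the same Gram matrix.

\medskip\noindent\textbf{Collisions Reveal the Mean.}
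After filtering, the adversary can defeat the sum test only with nearly orthogonal bad points that all lean towards $-\mu$. An oblivious adversary simply lists such points. A Huber adversary must sample them independently, and this forces collisions, that is, abnormally large inner products. The colliding points can be located, and we show that their span captures part of $\mu$. We then test again inside that span, which has dimension $O(\e n)$. This gives $\rho_1$.

\medskip\noindent\textbf{Collisions Reveal Little Else.}
For the lower bound, $Q$ is supported on many random atoms, and $\mu$ is a negative multiple of their sum. The atoms seen once reproduce the hard oblivious instance. The atoms seen twice or more expose a small component $\nu$ of $\mu$. By moment matching, a much smaller family of heavier atoms exposes the same information, in an experiment whose entire mean is about $\nu$. That mean can be either absorbed into the contamination or hidden among decoy atoms. These two options give the two terms of $\rho_1$.

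\section{Preliminaries and Notation}

\subsection{Conventions}

Samples are the rows of a matrix $X$. We write $X_T$ for the rows indexed by $T$, and $\Sum(T)=\sum_{i\in T}X_i$. The norm of a matrix is its operator norm.

An event holds \emph{w.h.p.}\ if it fails with probability at most $\delta$, and two laws are \emph{close} if their total variation distance is at most $\delta$. Here $\delta$ is a constant that can be made as small as we wish by adjusting the other constants, including $n_0$ and $\e_0$. Each proof uses a bounded number of such statements.

The expressions in Theorems~\ref{thm:obl} and~\ref{thm:hub} change by a constant factor when $n$ or $\e$ does. When $\e\lesssim n^{-1/2}$ they are all $\asymp\sqrt d/n$, which is the squared radius for clean data. Both radii are nondecreasing in $\e$. We may therefore assume $\e\ge21n^{-1/2}$, and work with an integer $k\asymp\e n$ satisfying
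\[
\sqrt n\le k\le c_0n
\]
for a small constant $c_0$. From now on $L=\log(n/k)$, and
\begin{gather*}
\ell=\log(2+dn/k^2),\qquad \Lambda=\sqrt{kdL}+kL,\qquad \Gamma=\big(\max(k,n/\sqrt k)/d\big)^{1/3},\\
\cE=n\sqrt d+k\Lambda,\qquad \cE_0=n\sqrt d+k\sqrt{kdL}+k^2\ell.
\end{gather*}
We measure the signal by $\omega=n\|\mu\|$, and put $u=\mu/\|\mu\|$ when $\mu\ne0$. After multiplication by $n^2$, the quantities $\rho_0$, $\sqrt{d\e}/n^{3/4}$, $d\e/n$ and $\rho_1$ become, up to constants,
\[
\cE_0,\qquad n^{3/4}\sqrt{kd},\qquad kd,\qquad kd\,\Gamma.
\]
If $d\ge k$, then $\ell\ge L$ and so $\cE\le\cE_0$.

\subsection{Probabilistic Tools}

\begin{fact}[{see \cite{Ver18}}]\label{fact:matrix}
Let $Z$ be an $a\times b$ standard Gaussian matrix. With probability $1-O(e^{-t})$,
\[
\|Z\|\lesssim\sqrt a+\sqrt b+\sqrt t,\qquad \|ZZ^\top-bI\|\lesssim\sqrt{b(a+t)}+a+t.
\]
\end{fact}
A set of size $O(n)$ has $e^{O(kL)}$ subsets of size $O(k)$, so $t=O(kL)$ permits a union bound over them. We also use Chebyshev's inequality without comment: for $z\sim\cN(0,I)$, w.h.p.\ $|\ip az|\lesssim\|a\|$ and $z^\top Az=\tr A\pm O(\|A\|_F)$.

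\begin{fact}[Efron--Stein; see \cite{BLM13}]\label{fact:es}
Let $\Phi$ be a bounded function of independent variables, and let $\Phi^{(i)}$ be its value after resampling the $i$th one. Then $\operatorname{Var}\Phi\le\E\sum_i(\Phi-\Phi^{(i)})_+^2$.
\end{fact}

\begin{fact}\label{fact:mgf}
(a) If $S,S'$ are independent uniform $a$-subsets of $[N]$, then $\E\,y^{|S\cap S'|}\le\exp((y-1)a^2/N)$ for $y>0$.

(b) If $\E e^{xR}\le e^{\sigma^2x^2}$ for $|x|\le1$, and $0\le y(1+\sigma)\le1$, then $\E e^{y|R|}\le(2e)^{y(1+\sigma)}$.
\end{fact}
Part (a) is Hoeffding's comparison with the binomial law \cite[Theorem 4]{Hoe63}. Part (b) follows from $\E e^{|R|/(1+\sigma)}\le2e$ and Jensen's inequality.

To prove that a radius is at least $\alpha$, it suffices to give two random instances that are w.h.p.\ legal for $\mathbf H_0$ and $\mathbf H_1$, and whose samples have close laws. A mixture is close to a reference law if its $\chi^2$-divergence is small. We have $1+\chi^2=\E\,\E_0[\cL\cL']$, where $\cL,\cL'$ are the likelihood ratios of two independent components and $\E_0$ is expectation under the reference. For $\cN(y,I)$ and $\cN(y',I)$ against $\cN(0,I)$, we have $\E_0[\cL\cL']=e^{\ip y{y'}}$.

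\section{Reducing to Friendly Contamination by Fission}\label{sec:filter}

In this section and the next, the contamination is oblivious and $|B|\le k$. The tester draws an $n\times d$ standard Gaussian matrix $Z$ and sets
\[
Y=(X+Z)/\sqrt2,\qquad W=(X-Z)/\sqrt2.
\]
Write $\theta=\mu/\sqrt2$. The \emph{filter} chooses, as a function of $Y$ alone, a set $S\subset[n]$ of size $n-k$ with
\begin{equation}\label{eq:filter}
\|Y_TY_T^\top-dI\|\le C_0\Lambda\qquad\text{for all }T\subset S,\ |T|\le k.
\end{equation}
It \emph{fails} if there is no such set.

\begin{lemma}\label{lem:filter}
Let $C_0$ be a large constant.
\begin{enumerate}
\item[(a)] If $\mu=0$, then w.h.p.\ the filter does not fail.
\item[(b)] Given $Y$, the rows of $W_B$ are fixed and the other rows of $W$ are i.i.d.\ $\cN(\theta,I)$.
\item[(c)] For every $\mu$, w.h.p.\ either the filter fails or the set $A=S\cap B$ satisfies
\begin{equation}\label{eq:friendly}
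\|X_A\|^2\lesssim d+\Lambda,\qquad\|W_AW_A^\top-dI\|\lesssim\Lambda.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $S$ disjoint from $B$ and apply Fact~\ref{fact:matrix}. For (b), note that $W_B=\sqrt2X_B-Y_B$, while for $i\notin B$ the vectors $Y_i,W_i$ are jointly Gaussian and uncorrelated.

For (c), let $\Pi$ project onto the span of the rows of $X_B$. This space has dimension at most $k$ and does not depend on $Z$. So w.h.p.\ $\|Z_B\Pi\|\lesssim\sqrt k$ and $\|Z_B\|\lesssim\sqrt d+\sqrt k$. The first bound in \eqref{eq:friendly} follows from $X_A=\sqrt2Y_A-Z_A$ and \eqref{eq:filter}. The second follows from
\[
W_AW_A^\top=Y_AY_A^\top-X_AZ_A^\top-Z_AX_A^\top,
\]
because $\|X_AZ_A^\top\|=\|X_A\Pi Z_A^\top\|\lesssim\sqrt{k(d+\Lambda)}\lesssim\Lambda$.
\end{proof}

\section{Mean Testing Against Oblivious Adversaries}

\begin{theorem}\label{thm:oblub}
There is a tester that w.h.p.\ accepts if $\mu=0$, and w.h.p.\ rejects if
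\[
\omega^2\ge C\big(\cE_0+\min(n^{3/4}\sqrt{kd},\,kd)\big).
\]
\end{theorem}
This follows from Lemma~\ref{lem:main} when $d\ge k$, and from Lemma~\ref{lem:lowdim} when $d\le k$.

\subsection{Setup and Algorithm}

Put $m=n-k$ and $\cF=n^{3/2}d+k\Lambda^2$. Let $s=\sum_{i\in S}W_i$, and define
\[
U=\|s\|^2-md,\qquad
V=\sum_{i\in S}\Big[(\ip{W_i}s-d)^2-\|s\|^2-m(\|W_i\|^2-d)\Big].
\]

\begin{alg}\label{alg:obl}
Run the filter, and reject if it fails. Reject if $U>C_1\cE$. Reject if $\Lambda\le d$ and $V>C_2\cF$. Otherwise accept.
\end{alg}

Let $r=\sum_{i\in A}W_i$. For $\mu\ne0$, the \emph{cancellation event} $\cC$ is the event that the filter does not fail, \eqref{eq:friendly} holds, and $\ip ur\le-\omega/12$. It is determined by $Y$.

\begin{lemma}\label{lem:main}
There are constants $C_1,C_2,K$ for which the following holds for every $d$. If $\mu=0$, Algorithm~\ref{alg:obl} accepts w.h.p. If $\omega^2\ge K\cE$, then:
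\begin{enumerate}
\item[(a)] w.h.p.\ the algorithm rejects or $\cC$ occurs;
\item[(b)] $\cC$ is impossible unless $\omega^2\le200kd$ and $\Lambda\le d$;
\item[(c)] if also $\omega^2\ge K\min(n^{3/4}\sqrt{kd},kd)$, the algorithm rejects w.h.p.
\end{enumerate}
\end{lemma}

We prove this in the next two subsections. By Lemma~\ref{lem:filter} we may condition on a value of $Y$ for which $S$ exists and \eqref{eq:friendly} holds. Let $b=|A|$ and $g=m-b\ge n/2$. Then
\begin{equation}\label{eq:s}
s=r+g\theta+z,\qquad z\sim\cN(0,gI),\qquad \|r\|^2=bd\pm O(k\Lambda).
\end{equation}

\subsection{The Sum}

W.h.p.\ $\|z\|^2=gd\pm O(n\sqrt d)$, $|\ip{g\theta}z|\lesssim\sqrt n\,\omega$, and $|\ip rz|\lesssim\sqrt{n(kd+k\Lambda)}\lesssim\cE$. Hence
\begin{equation}\label{eq:U}
U=g^2\|\theta\|^2+2g\ip\theta r\pm O(\cE+\sqrt n\,\omega).
\end{equation}
If $\mu=0$ this gives $U\le C_1\cE$ for a suitable $C_1$.

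Now let $\omega^2\ge K\cE$, so that $\sqrt n\,\omega\le\omega^2/\sqrt K$. Outside $\cC$ we have $\ip ur>-\omega/12\ge-g\|\theta\|/4$. The first two terms of \eqref{eq:U} then sum to at least $g^2\|\theta\|^2/2\ge\omega^2/16$. For large $K$ this proves (a).

On $\cC$ we have $\omega^2/144\le\|r\|^2\le kd+O(k\Lambda)$. Since $k\Lambda\le\omega^2/K$, we get $\omega^2\le200kd$, and then $\Lambda\le d$. This proves (b).

\subsection{The Variance}

Assume $\Lambda\le d$ and $\omega^2\le200kd$, which includes the case $\mu=0$. Then $k\le d$ and $\|W_A\|^2\lesssim d$. By \eqref{eq:U}, $|U|\lesssim\cE+kd$, so $\|s\|^2\lesssim nd$. Also
\begin{equation}\label{eq:small}
k|U|+k^2d\lesssim kn\sqrt d+k^2\Lambda+k^2d\lesssim\cF,
\end{equation}
because $k\le\sqrt{nd}$, $k\le\Lambda$ and $kd\le\Lambda^2$.

\paragraph{Good rows.}
Let $\bar W=\theta+z/g$ be the average of the rows in $S\setminus A$. Their deviations from $\bar W$ are independent of $z$, and hence of $s$. So, given $z$,
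\[
\sum_{i\in S\setminus A}(\ip{W_i}s-d)^2=g(\ip{\bar W}s-d)^2+\|s\|^2\chi^2_{g-1}.
\]
W.h.p.\ the chi-squared variable is $g\pm O(\sqrt n)$, and
\[
m\Big|\sum_{i\in S\setminus A}(\|W_i\|^2-d)\Big|\lesssim\omega^2+\sqrt n\,\omega+n\sqrt{nd}\lesssim\cF.
\]
The good rows therefore contribute $g(\ip{\bar W}s-d)^2\pm O(\cF)$ to $V$.

\paragraph{Bad rows.}
We have $W_As-d\one=h+W_Az$ for the fixed vector
\[
h=(W_AW_A^\top-dI)\one+gW_A\theta.
\]
Let $t=\tr W_AW_A^\top\lesssim kd$. W.h.p.\ $\|W_Az\|^2=gt\pm O(n\sqrt k\,d)$ and $|\ip h{W_Az}|\lesssim\|h\|\sqrt{nd}$. Moreover, by \eqref{eq:small},
\[
gt-b\|s\|^2-m(t-bd)=-bt-bU=\pm O(\cF).
\]
Adding the two contributions gives
\begin{equation}\label{eq:V}
V=g(\ip{\bar W}s-d)^2+\|h\|^2\pm O\big(\|h\|\sqrt{nd}+\cF\big).
\end{equation}

If $\mu=0$, then $\|h\|^2\lesssim k\Lambda^2$, and $g(\ip{\bar W}s-d)=\|z\|^2-gd+\ip zr=\pm O(n\sqrt d)$. So $V\le C_2\cF$ for a suitable $C_2$, and the algorithm accepts w.h.p.

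It remains to prove (c). By (a) and (b) we may assume that $\cC$ occurs and $\omega^2\ge Kn^{3/4}\sqrt{kd}$. Then
\[
\sqrt k\,\|h\|\ge|\one^\top h|\ge g|\ip\theta r|-O(k\Lambda)\gtrsim\omega^2.
\]
Since $\sqrt{k\cF}\le n^{3/4}\sqrt{kd}+k\Lambda\le2\omega^2/K$, we get $\|h\|^2\gtrsim K^2\cF$. For large $K$, \eqref{eq:V} gives $V>C_2\cF$. This completes the proof of Lemma~\ref{lem:main}. \qed

\subsection{The Low-Dimensional Case}

When $d\le k$ we must replace the term $k^2L$ of $\cE$ by $k^2\ell$. To do so we use $Y$ to estimate the sum of the bad points, and subtract that estimate.

\begin{lemma}\label{lem:lowdim}
If $d\le k$, there is a tester that w.h.p.\ accepts if $\mu=0$, and w.h.p.\ rejects if $\omega^2\ge C(n\sqrt d+k^2\ell)$.
\end{lemma}

\begin{proof}
Choose $t\asymp\sqrt\ell$ with $t\ge4$ and $4e^{-(t-1)^2/2}\le e^{-2\ell}$. Let $\psi(x)=\operatorname{sign}(x)(|x|-t)_+$ and $g=n-|B|$. We claim that if $\|\theta\|\le1$, then w.h.p.
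\begin{equation}\label{eq:psi}
\sup_{\|v\|\le1}\Big|\sum_{i\notin B}\psi(\ip v{Y_i})\Big|\le C_3k+g\|\theta\|/2.
\end{equation}
The expectation of one summand vanishes at $\theta=0$. Its gradient in $\theta$ has norm at most $\Pr(|\ip v{Y_i}|>t)\le1/2$. This accounts for the last term of \eqref{eq:psi}.

For the fluctuations, let $\Delta=\psi(\ip v{Y_i})-\psi(\ip{v'}{Y_i})$. Then $|\Delta|\le|\ip{v-v'}{Y_i}|$, and $\Delta=0$ outside an event of probability $e^{-2\ell}$. By Cauchy--Schwarz, $\E|\Delta|^q\le e^{-\ell}q!\,(C\|v-v'\|)^q$ for all $q\ge2$. Chain from $v=0$ through $2^{-j}$-nets of the unit ball, which have size $e^{O(jd)}$. By Bernstein's inequality, the expected supremum of the centered sum is at most a constant times
\[
\sum_{j\ge1}2^{-j}\big(\sqrt{e^{-\ell}njd}+jd\big)\lesssim k.
\]
Markov's inequality now gives \eqref{eq:psi}.

The tester has three steps.
\begin{enumerate}
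\item Reject if some halfspace through the origin contains more than $0.7n$ of the $Y_i$.
\item Using only $Y$, find $D$ with $|D|\le k$ and $\sup_{\|v\|\le1}|\sum_{i\notin D}\psi(\ip v{Y_i})|\le C_3k$. Reject if there is none.
\item Let $s=\sum_{i\le n}W_i-\sum_{i\in D}Y_i$. Reject if $\|s\|^2-nd>C_4(n\sqrt d+k^2\ell)$, and otherwise accept.
\end{enumerate}
If $\|\theta\|>1$, the halfspace $\ip\theta y\ge0$ has mass above $0.84$ under $\cN(\theta,I)$, so step 1 rejects w.h.p. If $\mu=0$, the Vapnik--Chervonenkis inequality shows that w.h.p.\ every halfspace through the origin contains at most $n/2+O(\sqrt{nd})+k\le0.7n$ points. Also, $D=B$ is then feasible in step 2 by \eqref{eq:psi}.

So let $\|\theta\|\le1$ and suppose that step 3 is reached. By Lemma~\ref{lem:filter}(b), given $Y$ we have $s\sim\cN(a,gI)$, where
\[
a=g\theta+\sum_{i\in B}Y_i-\sum_{i\in D}Y_i-\sqrt2\sum_{i\in B}Z_i.
\]
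The last sum has norm $O(\sqrt{kd})=O(k)$ w.h.p. Since $|x-\psi(x)|\le t$, every unit vector $v$ satisfies
\[
\Big\langle v,\sum_{i\in B}Y_i-\sum_{i\in D}Y_i\Big\rangle
\le2kt+\sum_{i\notin D}\psi(\ip v{Y_i})-\sum_{i\notin B}\psi(\ip v{Y_i})
\le O(k\sqrt\ell)+g\|\theta\|/2.
\]
Thus $\|a\|\lesssim k\sqrt\ell$ if $\mu=0$, and $\|a\|\gtrsim\omega$ under the alternative. Finally, w.h.p.\ $\|s\|^2-nd=\|a\|^2\pm O(\sqrt n\|a\|+n\sqrt d+kd)$, and $kd\le k^2$. So step 3 is correct for suitable $C_4$ and $C$.
\end{proof}

\section{Mean Testing in the Huber Model}

\begin{theorem}\label{thm:hubub}
Let $k\ge8\e n$. There is a tester on $4n$ Huber-contaminated samples that, with probability at least $2/3$, accepts if $\mu=0$ and rejects if
\begin{equation}\label{eq:hubub}
\omega^2\ge K'\Big(\cE+\min\big(n^{3/4}\sqrt{kd},\ kd^{2/3}(kL+n/\sqrt k)^{1/3}\big)\Big).
\end{equation}
Here $K'\ge K$ is a large constant.
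\end{theorem}

Label each sample good or bad according to the mixture component it came from. W.h.p.\ at most $k$ of the $4n$ samples are bad. Given the labels and the bad values, the contamination is oblivious. So the upper bound of Theorem~\ref{thm:hub} follows from Lemma~\ref{lem:lowdim} when $d\le k$, and from Theorem~\ref{thm:hubub} when $d\ge k$.

\subsection{The Algorithm and the Null Case}

\begin{alg}
Split the samples into four batches of size $n$. Accept unless one of these steps rejects.
\begin{enumerate}
\item Run Algorithm~\ref{alg:obl} on batch 1.
\item In the union of batches 2 and 3, find a set $D$ with $|D|\le k$ and the following property. Let $\Pi$ project onto the span of the rows of $X_D$. For all disjoint $T,T'$ outside $D$ of size at most $k$,
\begin{equation}\label{eq:D}
|\ip{\Sum(T)}{\Sum(T')}|\le C_5k\Lambda,\qquad\|\Pi\Sum(T)\|\le C_5k\sqrt L.
\end{equation}
Reject if there is no such $D$.
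\item If $\Pi\ne0$, project batch 4 by $\Pi$ and run Algorithm~\ref{alg:obl} in the range of $\Pi$.
\end{enumerate}
\end{alg}

Let $\mu=0$. Steps 1 and 3 accept w.h.p.\ by Lemma~\ref{lem:main}. In step 2, let $D$ be the set of bad samples. The good samples are independent of its span, so Fact~\ref{fact:matrix}, applied to $X_{T\cup T'}$ and to $X_T\Pi$, gives \eqref{eq:D} w.h.p.

\subsection{The Alternative Case}

Assume \eqref{eq:hubub} and put $\lambda=\omega^2/(kd)$. Let $\cC$ be the event that batch 1 has at most $k$ bad samples and cancellation occurs there. If $\Pr(\cC)\le1/10$ or $\omega^2\ge Kn^{3/4}\sqrt{kd}$, then step 1 rejects with probability at least $0.8$, by Lemma~\ref{lem:main}. So assume that neither holds. Then $\Lambda\le d$ by Lemma~\ref{lem:main}(b), and the minimum in \eqref{eq:hubub} is attained by its second argument. Hence
\begin{equation}\label{eq:lambda}
\lambda^2kd\le K^2n^{3/2},\qquad\lambda^3kd\ge K'^3(k^2L+n\sqrt k).
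\end{equation}
Dividing, $\lambda\ge K'\sqrt{k/n}\ge K'/\sqrt k$, that is,
\begin{equation}\label{eq:many}
\omega^2\ge K'\sqrt k\,d.
\end{equation}

Let $\tau=\omega/(24k)$. Call a set $T$ of bad samples from a single batch \emph{admissible} if
\[
|T|\le k,\qquad\|X_T\|^2\le C_6d,\qquad\ip u{X_i}\le-\tau\ \text{ for all }i\in T.
\]
Here $C_6$ is chosen so that \eqref{eq:friendly} implies $\|X_A\|^2\le C_6d$. Subsets of admissible sets are admissible, and so is the empty set. Define
\[
\Phi=\max\ip{\Sum(T_2)}{\Sum(T_3)},
\]
where $T_2$ and $T_3$ range over the admissible sets of batches 2 and 3.

\begin{lemma}[Cancellation forces collisions]\label{lem:collide}
W.h.p.\ $\Phi\gtrsim\omega^2$.
\end{lemma}

\begin{proof}
In batch 1, w.h.p.\ $\sum_{i\in B}|\ip u{Z_i}|\lesssim k\le\omega/\sqrt{K'}$. Since $X=\sqrt2W+Z$, on $\cC$ we then have $\ip u{\Sum(A)}\le-\omega/12$. Discard from $A$ the samples with $\ip u{X_i}>-\tau$. This leaves an admissible set $T$ with $\ip u{\Sum(T)}\le-\omega/24$. Such a set therefore exists with probability at least $1/20$.

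For batch $j$, let $y_j$ be the sum of an admissible set that minimizes $\ip u{\Sum(T)}$, with a fixed rule for ties. The $y_j$ are bounded and i.i.d., and $\ip u{y_j}\le0$ always. Therefore
\[
\E\Phi\ge\E\ip{y_2}{y_3}=\|\E y_1\|^2\ge\ip u{\E y_1}^2\ge(\omega/480)^2.
\]

Now let $T_2,T_3$ attain $\Phi$, and resample one labeled sample $i$. If $i\notin T_2\cup T_3$, then $\Phi$ does not decrease. If $i\in T_2$, then $T_2\setminus\{i\}$ remains admissible, so $\Phi$ decreases by at most $\ip{X_i}{\Sum(T_3)}$. The case $i\in T_3$ is symmetric. Thus
\[
\sum_i(\Phi-\Phi^{(i)})_+^2\le\|X_{T_2}\Sum(T_3)\|^2+\|X_{T_3}\Sum(T_2)\|^2\le2C_6^2kd^2.
\]
Fact~\ref{fact:es}, \eqref{eq:many} and Chebyshev's inequality finish the proof.
\end{proof}

\begin{lemma}[Collisions reveal the mean]\label{lem:reveal}
If $\Phi\gtrsim\omega^2$, then every $D$ satisfying \eqref{eq:D} has $\|\Pi u\|\gtrsim\lambda$.
\end{lemma}

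\begin{proof}
Let $T_2,T_3$ attain $\Phi$, and put $D_j=T_j\cap D$. The vector $\Sum(D_j)$ lies in the range of $\Pi$ and has norm at most $\sqrt{C_6d|D_j|}$. Split each $T_j$ into $D_j$ and $T_j\setminus D$, and expand $\Phi$ into four terms. By \eqref{eq:D}, each term involving some $T_j\setminus D$ is $O(k\Lambda)=O(\omega^2/K')$. Hence
\[
\omega^2\lesssim\ip{\Sum(D_2)}{\Sum(D_3)}\le C_6d\sqrt{|D_2||D_3|},
\]
so $|D_j|\gtrsim\omega^2/d$ for some $j$. For this $j$,
\[
|D_j|\tau^2\le\|X_{D_j}u\|^2=\|X_{D_j}\Pi u\|^2\le C_6d\,\|\Pi u\|^2.
\]
This gives $\|\Pi u\|^2\gtrsim\omega^4/(kd)^2=\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubub}]
By the two lemmas and \eqref{eq:lambda}, w.h.p.\ either step 2 rejects or
\[
n^2\|\Pi\mu\|^2\gtrsim\lambda^3kd\ge K'^3(k^2L+n\sqrt k).
\]
Batch 4 is independent of $\Pi$, whose rank is at most $k$. In dimension at most $k$, the thresholds in Lemma~\ref{lem:main} are $O(K(n\sqrt k+k^2L))$. So for large $K'$, step 3 rejects w.h.p.
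\end{proof}

\section{Lower Bounds from Gaussian Instances}

From now on $k\le\e n/20$.

\subsection{A Lower Bound in Both Models}\label{sec:baselb}

\begin{theorem}\label{thm:baselb}
Both $n^2\ahub^2$ and $n^2\aobl^2$ are $\gtrsim\cE_0$.
\end{theorem}

\begin{proof}
The term $n\sqrt d$ is the bound for clean data. For the other terms we use Huber instances with rate $p=k/n$. These have at most $2k$ bad samples w.h.p., so they also serve as random oblivious instances. Let $q=d/(np^2)$, so that $\ell=\log(2+q)$.

First let $\|\mu\|=p$. The normalized maximum of the densities of $\cN(0,I)$ and $\cN(\mu,I)$ is a $p$-contamination of both. This gives the bound $k^2$, which is $\asymp k^2\ell$ when $q$ is bounded.

Next draw $v$ uniformly from $\{\pm d^{-1/2}\}^d$, and independent $\xi_i\sim\mathrm{Bernoulli}(p)$. Put $\zeta_i=\xi_i-p$ and draw $X_i\sim\cN(-\kappa\zeta_iv,I)$. This is a Huber instance with $\mu=p\kappa v$, so $\omega=k\kappa$. Against clean null samples,
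\[
1+\chi^2=\E\exp\big(\kappa^2\ip v{v'}R\big),\qquad R=\ip\zeta{\zeta'}.
\]
The summands of $R$ are independent, centered, bounded by $1$, and have variance at most $p^2$. Hence $\E e^{xR}\le\exp(np^2x^2e^{|x|}/2)$. Also $\E e^{x\ip v{v'}}\le e^{x^2/(2d)}$. Averaging over $R$ first,
\[
1+\chi^2\le\E\exp\big(np^2\kappa^4e^{\kappa^2}\ip v{v'}^2/2\big)\le\big(1-\kappa^4e^{\kappa^2}/q\big)^{-1/2}.
\]
For large $q$ we may take $\kappa^2=\frac12\log q$. This gives the term $k^2\ell$.

For the remaining term, condition the instance on $\sum_i\xi_i\le2k$, which has probability $1-o(1)$. Then $|R|\le\|\zeta\|\|\zeta'\|\le3k$. Averaging over $v,v'$ first, the conditioned instance has
\[
1+\chi^2\le(1+o(1))\,\E\big[e^{\kappa^4R^2/(2d)}\one_{|R|\le3k}\big].
\]
Let $f(y)=(1+y)\log(1+y)-y$. Bennett's inequality gives $\Pr(|R|\ge x)\le2\exp(-np^2f(x/(np^2)))$. The ratio $f(y)/y^2$ is decreasing, and it is $\gtrsim pL$ at $y=3/p$. So $\Pr(|R|\ge x)\le2e^{-cx^2L/k}$ for $x\le3k$. Hence $\chi^2$ is small when $\kappa^4$ is a small multiple of $dL/k$. This gives the term $k\sqrt{kdL}$.
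\end{proof}

\subsection{Hiding Points Correlated with the Mean}\label{sec:hide}

The next lemma extends the oblivious lower bound of \cite{CHLLN} by allowing a known shift $\nu$. The shift is needed in Section~\ref{sec:hublb}.

\begin{lemma}[Hiding lemma]\label{lem:hide}
Let $a,m,N$ be integers with $1\le a\le\min(m,N/2)$. Let $p=a/N$, $\beta>0$ and $\nu\in\R^d$. Draw $x_1,\dots,x_m$ independently from $\cN(0,I)$, and set $\mu=\nu-\beta\sum_jx_j$. Output $x_1,\dots,x_a$ and $N-a$ samples from $\cN(\mu,I)$, in uniformly random order. Suppose that the three numbers
\begin{equation}\label{eq:hide}
(d\beta^2N+\|\nu\|^2)\Big(1+\frac a{\sqrt N}\Big),\qquad\beta^2aN,\qquad\sqrt d\,N\beta\,\Big|\beta m-\frac{2a}{N-a}\Big|
\end{equation}
are at most a sufficiently small constant. Then the law of the output is close to $\cN((1-p)\nu,I)^{\otimes N}$.
\end{lemma}

We first record a Gaussian integral.

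\begin{lemma}\label{lem:cross}
Let $\Psi,\Psi'\in\R^{N\times2}$ be such that $G=\Psi^\top\Psi'$ is symmetric. Let $y\in\R^2$, and let $\Sigma$ be symmetric with $\|\Psi\Sigma\Psi^\top\|<1$ and $\|\Psi'\Sigma\Psi'^\top\|<1$. Let $\cL$ be the density of $\cN(\Psi y,I+\Psi\Sigma\Psi^\top)$ with respect to $\cN(0,I)$, and define $\cL'$ likewise from $\Psi'$. Then
\[
\E_0[\cL\cL']=\frac{\exp\big(y^\top G(I-\Sigma G)^{-1}y\big)}{\sqrt{\det(I-\Sigma G)\det(I+\Sigma G)}}.
\]
\end{lemma}

\begin{proof}
The allowed $\Sigma$ form a convex open set. On it the left side is a convergent Gaussian integral. The nonzero eigenvalues of $(\Sigma G)^2$ are those of $\Psi\Sigma\Psi^\top\Psi'\Sigma\Psi'^\top$, so they have modulus below $1$. Both sides are therefore real-analytic in $\Sigma$, and it suffices to treat small positive definite $\Sigma$.

In that case the left side is $\E e^{w^\top Gw'}$ for independent $w,w'\sim\cN(y,\Sigma)$. The vectors $w_\pm=(w\pm w')/\sqrt2$ are independent, with laws $\cN(\sqrt2y,\Sigma)$ and $\cN(0,\Sigma)$. Since $w^\top Gw'=\frac12w_+^\top Gw_+-\frac12w_-^\top Gw_-$, completing the square in each factor gives the formula.
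\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Subtract $(1-p)\nu$ from every row. Let $\xi\in\{0,1\}^N$ mark the positions of $x_1,\dots,x_a$. Put $\gamma=\one-\xi$ and $\zeta=\xi-p\one$. Given $\xi$, the $d$ columns are independent Gaussians. Column $i$ has mean $-\nu_i\zeta$ and covariance
\[
I+\beta^2m\,\gamma\gamma^\top-\beta(\gamma\xi^\top+\xi\gamma^\top)=I+\eta\,\gamma\gamma^\top-b(\gamma\zeta^\top+\zeta\gamma^\top),
\]
where $b=\beta/(1-p)$ and $\eta=\beta(\beta m-2a/(N-a))$. The last matrix term has norm at most $2b\sqrt{aN}\le1/2$. By Pinsker's inequality, setting $\eta=0$ changes the law by $O(\sqrt d\,N|\eta|)$ in total variation, which is small. So assume $\eta=0$.

Let $\xi'$ be an independent copy of $\xi$. Put $R=\ip\zeta{\zeta'}=\ip\xi{\xi'}-a^2/N$ and $N'=(1-p)^2N$. Apply Lemma~\ref{lem:cross} to column $i$ with
\[
\Psi=(\zeta\ \ \gamma),\qquad y=\begin{pmatrix}-\nu_i\\0\end{pmatrix},\qquad
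\Sigma=\begin{pmatrix}0&-b\\-b&0\end{pmatrix},\qquad
G=\begin{pmatrix}R&-R\\-R&N'+R\end{pmatrix}.
\]
The determinants are $\Delta_\pm=\det(I\pm\Sigma G)=1-b^2N'R\pm2bR$, and the exponent is $\nu_i^2R/\Delta_-$. Multiplying over the columns,
\[
1+\chi^2=\E\Big[(\Delta_+\Delta_-)^{-d/2}\exp\big(\|\nu\|^2R/\Delta_-\big)\Big].
\]
Since $|R|\le a$ and $b^2aN$ is small, we have $\Delta_-\ge1/2$ and $\Delta_+\Delta_-\ge1-6b^2N|R|\ge1/2$. Therefore
\[
1+\chi^2\le\E\exp\big(O(d\beta^2N+\|\nu\|^2)\,|R|\big).
\]
By Fact~\ref{fact:mgf}(a), $\E e^{xR}\le e^{x^2a^2/N}$ for $|x|\le1$. Fact~\ref{fact:mgf}(b) now shows that $\chi^2$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obl}]
The upper bound is Theorem~\ref{thm:oblub}. For the lower bound, let $\lambda=c\min(1,n^{3/4}/\sqrt{kd})$. Apply Lemma~\ref{lem:hide} with
\[
N=n,\qquad a=k,\qquad\nu=0,\qquad m=\lceil k/\lambda\rceil,\qquad\beta=\frac{2k}{(n-k)m}\asymp\frac\lambda n.
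\]
The numbers in \eqref{eq:hide} are $O(\lambda^2kd/n^{3/2})$, $O(\lambda^2)$ and $0$, so they are small. The instance is oblivious, and w.h.p.\ $\omega^2\gtrsim n^2\beta^2md\asymp\lambda kd$. Together with Theorem~\ref{thm:baselb}, this is the claimed bound.
\end{proof}

\section{Improved Lower Bound in the Huber Model}\label{sec:hublb}

\begin{theorem}\label{thm:hublb}
Let $J=\lceil\log n\rceil$ and $k\le d$. Suppose that $\lambda>0$ satisfies
\begin{equation}\label{eq:cond}
\lambda\le cJ^{-4},\qquad\lambda^2kd\le c\,n^{3/2},\qquad J^5\lambda^3d\le c\max(k,n/\sqrt k)
\end{equation}
for a small constant $c$. Then $n^2\ahub^2\gtrsim\lambda kd$.
\end{theorem}

\subsection{Lower Bound Instance}

Let $\pi_j(t)=e^{-t}t^j/j!$, and set
\[
M=k/\lambda,\qquad\beta=\frac{\lambda}{(1+\lambda)n},\qquad H=6J^4\lambda k\le k.
\]
The next lemma lets about $H$ atoms imitate the repeated samples of $M$ atoms of rate $\lambda$.

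\begin{lemma}\label{lem:moments}
There are measures $w_+,w_-$ on $[0,1]$, of total mass $H$ and at most $2H$ respectively, with
\[
\sum_{j\ge0}\Big|\int\pi_j\,dw_+-\int\pi_j\,dw_--M\pi_j(\lambda)\one_{j\ge2}\Big|\le\frac1n.
\]
\end{lemma}

\begin{proof}
Markov's inequality for polynomials gives $\|f''\|_\infty\le4J^4\|f\|_\infty$ on $[0,1]$ when $\deg f\le J$. On such polynomials, the functional
\[
f\mapsto Me^{-\lambda}\big(f(\lambda)-f(0)-\lambda f'(0)\big)
\]
therefore has norm at most $2J^4M\lambda^2$. By the Hahn--Banach and Riesz theorems, it is integration against a signed measure of at most that total variation. Multiply this measure by $e^t$ to obtain $w$, of total variation at most $H$.

Taking $f=t^j/j!$ shows that $\int\pi_j\,dw=M\pi_j(\lambda)\one_{j\ge2}$ for $j\le J$. The terms with $j>J$ contribute at most $(H+M\lambda^2)/J!\le1/n$. Let $w_\pm$ be the positive and negative parts of $w$, and add the same point mass at $0$ to both so that $w_+$ has mass $H$.
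\end{proof}

An \emph{atom} has a rate $t\in[0,1]$, a sign $\sigma\in\{-1,0,1\}$, and an independent location $x\sim\cN(0,I)$. Its location appears in the data $\mathrm{Poi}(t)$ times, and we call this number its \emph{multiplicity}. The \emph{family} $(w,\sigma)$ consists of atoms of sign $\sigma$ whose rates form a Poisson process of intensity $w$.

We define three experiments, each producing a multiset of points. All three contain the family $(w_+,-1)$ and the \emph{decoy} family $(\frac kHw_+,0)$. All families are independent.
\begin{itemize}
\item $\cD_1$ also contains $(w_-,+1)$ and the \emph{light} family $(M\delta_\lambda,+1)$. Let $\mu=-\beta\sum\sigma x$, summed over all atoms. Add $\mathrm{Poi}(2n)$ samples from $\cN(\mu,I)$.
\item $\cD_*$ instead contains $(w_+,+1)$. Let $\nu=-\beta\sum\sigma x$, summed over all atoms, and let $p_0=ke^{-\lambda}/(2n+ke^{-\lambda})$. Add $\mathrm{Poi}(2n+ke^{-\lambda})$ samples from $\cN((1-p_0)\nu,I)$.
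\item $\cD_0$ is the same as $\cD_*$, except that the added samples come from $\cN(0,I)$.
\end{itemize}

Given the rates, signs and locations, each experiment is a Poisson process. Its normalized intensity is a mixture of a Gaussian and a discrete distribution. The total rate of the atoms has mean and variance at most $5k$. So w.h.p.\ it is at most $10k$, and the discrete part has weight at most $\e/4$.

W.h.p.\ the process has at least $n$ points, and $n$ of them chosen at random are i.i.d.\ from the mixture. Each experiment thus yields a random Huber instance with $n$ samples, and close experiments yield close instances. In $\cD_1$ there are w.h.p.\ at least $M/2$ signed atoms, so w.h.p.
\[
\omega^2\gtrsim n^2\beta^2Md\asymp\lambda kd.
\]
It remains to show that $\cD_1$ is close to $\cD_*$, and that the instance from $\cD_*$ is close to a null instance. In $\cD_*$ we have $\E\|\nu\|^2=2H\beta^2d$, so w.h.p.
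\begin{equation}\label{eq:nu}
\|\nu\|^2\lesssim H\beta^2d\lesssim J^4\lambda^3kd/n^2.
\end{equation}

\subsection{Hiding the Light Atoms}

\begin{lemma}\label{lem:step1}
$\cD_1$ and $\cD_*$ are close.
\end{lemma}

\begin{proof}
Call a light atom \emph{hidden} if its multiplicity is $0$ or $1$. Call every other atom, in either experiment, \emph{exposed}. The numbers of exposed atoms of each sign and multiplicity are independent Poisson variables. By Lemma~\ref{lem:moments}, their means in the two experiments differ by at most $1/n$ in total. So we can couple the experiments so that, with probability $1-1/n$, the exposed atoms have the same signs, multiplicities and locations. Condition on these data, and assume \eqref{eq:nu}.

In $\cD_1$ the hidden atoms are independent of the exposed ones, and $\mu=\nu-\beta\sum_{\text{hidden}}x$. Let $m$ be the number of hidden atoms, $a$ the number of those with multiplicity $1$, and $g$ the number of Gaussian samples. These are Poisson variables with
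\[
\E m=Me^{-\lambda}(1+\lambda),\qquad\E a=ke^{-\lambda},\qquad\E g=2n.
\]
Given these counts, the remaining $N=a+g$ points have exactly the law in Lemma~\ref{lem:hide}.

Our choice of $\beta$ makes $\beta\,\E m=2\E a/\E g$. So w.h.p.\ $a\asymp k$, $N\asymp n$, and
\[
|\beta m-2a/g|+|a/N-p_0|\lesssim\sqrt k/n.
\]
Also $\|\nu\|^2\lesssim d\beta^2N$ by \eqref{eq:nu}. The three numbers in \eqref{eq:hide} are therefore $O(\lambda^2kd/n^{3/2})$, $O(\lambda^2)$ and $O(\lambda\sqrt{kd}/n)$. All are small by \eqref{eq:cond}, and in particular so is $\|\nu\|$.

Hence the law of the remaining points is close to $\cN((1-a/N)\nu,I)^{\otimes N}$. Replacing $a/N$ by $p_0$ costs at most $\sqrt N\,|a/N-p_0|\,\|\nu\|\lesssim\|\nu\|$ in total variation. Since $N\sim\mathrm{Poi}(2n+ke^{-\lambda})$, the result is $\cD_*$.
\end{proof}

\subsection{Removing the Remaining Shift}

\begin{lemma}[Absorbing the shift]\label{lem:step2}
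If $k\ge n/\sqrt k$, the instance from $\cD_*$ is close to a random instance that is w.h.p.\ legal for $\mathbf H_0$.
\end{lemma}

\begin{proof}
Let $y=(1-p_0)\nu$. By \eqref{eq:nu} and \eqref{eq:cond}, w.h.p.\ $\|y\|^2\lesssim c\,\e^2/J$. Let $\phi$ and $\phi_y$ be the densities of $\cN(0,I)$ and $\cN(y,I)$. We have $\phi_y(x)\ge(1-\e/2)\phi(x)$ unless $\ip yx\le-\e/4$. For small $c$, this event has $\phi$-probability at most $n^{-2}$.

Replace $\phi_y$ by the density proportional to $\max(\phi_y,(1-\e/2)\phi)$. This changes the law of $n$ samples by at most $1/n$. The new density is at least $(1-3\e/4)\phi$. Its mixture with the atoms therefore dominates $(1-\e)\cN(0,I)$, so it is legal for $\mathbf H_0$.
\end{proof}

\begin{lemma}[Hiding the shift among decoys]\label{lem:step3}
If $k<n/\sqrt k$, then $\cD_*$ and $\cD_0$ are close.
\end{lemma}

\begin{proof}
All three families have intensities proportional to $w_+$. The signs are therefore i.i.d., symmetric, and independent of the locations and multiplicities. Condition on the number $m$ of atoms, their multiplicities, the number $h$ of nonzero signs, and the number $N$ of Gaussian samples. W.h.p.\ $m\ge k/2$, $h\lesssim H$ and $N\le3n$.

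The sign vector $\sigma$ is now uniform among the vectors in $\{0,\pm1\}^m$ with $h$ nonzero entries. Reveal all locations $x_1,\dots,x_m$ to the tester. Let $\tau=N(1-p_0)^2\beta^2$ and $R=\ip\sigma{\sigma'}$ for an independent copy $\sigma'$. Then
\[
1+\chi^2=\E\exp\Big(\tau\Big\langle\sum_j\sigma_jx_j,\sum_j\sigma'_jx_j\Big\rangle\Big)=\E\big((1-\tau R)^2-\tau^2h^2\big)^{-d/2}.
\]
The last step integrates, in each coordinate, over two centered Gaussians with variance $h$ and covariance $R$. It is valid when $\tau h<1/2$.

By \eqref{eq:cond},
\[
d\tau h\lesssim J^4\lambda^3kd/n\le c\sqrt k,\qquad d\tau\lesssim\lambda^2d/n\le c\sqrt n/k\le c.
\]
Since $k\le d$, both $\tau h$ and $d\tau^2h^2$ are small. As $|R|\le h$, we obtain
\[
1+\chi^2\le e^{d\tau^2h^2}\,\E e^{2d\tau|R|}.
\]
Given the two supports, $R$ is a sum of independent signs over their intersection. Fact~\ref{fact:mgf}(a) with $y=\cosh x$ gives $\E e^{xR}\le e^{x^2h^2/m}$ for $|x|\le1$. Since $d\tau(1+h/\sqrt m)\lesssim c$, Fact~\ref{fact:mgf}(b) shows that $\chi^2$ is small.
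\end{proof}

The instance from $\cD_0$ is w.h.p.\ legal for $\mathbf H_0$. So Lemmas~\ref{lem:step1}, \ref{lem:step2} and~\ref{lem:step3} prove Theorem~\ref{thm:hublb}.

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:hub}]
The upper bound was deduced after the statement of Theorem~\ref{thm:hubub}. By Theorem~\ref{thm:baselb}, it remains to prove
\begin{equation}\label{eq:goal}
n^2\ahub^2\gtrsim\min\big(n^{3/4}\sqrt{kd},\ L^{-4}kd\,\Gamma\big),
\end{equation}
and we may skip any case in which the right side is $O(\cE_0)$. There are three such cases.
\begin{itemize}
\item If $k\ge n^{3/4}$, then $n^{3/4}\sqrt{kd}\le k\sqrt{kd}$.
\item If $\Gamma\ge1$ and $k\ge n/\sqrt k$, then $d\le k$, so $kd\,\Gamma=k^{4/3}d^{2/3}\le k^2$.
\item If $\Gamma\ge1$ and $k<n/\sqrt k$, then $d\le n/\sqrt k$, so $kd\,\Gamma=k^{5/6}n^{1/3}d^{2/3}\le k^{3/4}\sqrt{nd}\le n\sqrt d$.
\end{itemize}
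In the remaining case $k<n^{3/4}$ and $\Gamma<1$, so $J\asymp L$ and $k\le d$. The choice
\[
\lambda=c\min\big(n^{3/4}/\sqrt{kd},\ J^{-4}\Gamma\big)
\]
satisfies \eqref{eq:cond}, and Theorem~\ref{thm:hublb} gives \eqref{eq:goal}.
\end{proof}

\end{document}
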